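# Threshold and speed of epidemics in random media: a double-logarithmic law for finite populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatial Kermack–McKendrick epidemic on $\mathbb Z^N$, $N\ge2$, with a random recovery rate. We first determine the threshold and the spreading shape of the deterministic model. We then consider the underlying stochastic epidemic, with $n$ individuals per site. Its threshold exceeds the deterministic one by an explicit constant times $(\log\log n)^{-2/N}$. Throughout an interval of parameters above the threshold, we also find the exact first correction to the speed, which has the same order. Thus the Brunet–Derrida law, which predicts a correction of order $(\log n)^{-2}$, fails in random media.

## 1. Introduction

### 1.1 Motivations: epidemics in heterogeneous media

The classical description of an epidemic in space is the renewal equation of Diekmann [8] and Thieme [19],
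$$u(t,x)=\int_0^t\!\!\int\Gamma(\tau,x,y)\,g(u(t-\tau,y))\,dy\,d\tau+f(t,x).$$
Ducasse [10] analysed it in periodic media. Under a symmetry assumption, he showed that the epidemic propagates exactly when a principal eigenvalue $\lambda_1$ exceeds $1$. He also computed the critical speed of traveling waves.

This theory rests on two idealizations: the medium is periodic and the population is infinite. The second was criticized by Mollison [15], because a deterministic front is driven by densities far below one individual.

In homogeneous media the resulting error is understood. The threshold of spread-out percolation tends to its mean-field value [5]. Brunet and Derrida [6] predicted that a local population of size $n$ lowers the speed by an amount of order $(\log n)^{-2}$, and this was proved for one-dimensional models in [3, 16]. See [21] for the homogeneous lattice SIR model with large $n$.

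Here we remove both idealizations. Disorder and finite size turn out to interact, and the error is much larger than in homogeneous media.

### 1.2 The SIR model and its finite-population version

We consider the lattice form of the nonlocal SIR system of [10]:
$$\partial_tS=-S\,K*I,\qquad \partial_tI=S\,K*I-\mu(x)I,\qquad S(0,\cdot)=1,\quad I(0,\cdot)=\mathbf 1_{\{0\}}.$$
Set $g(z)=1-e^{-z}$. As in [10, Section 4], $u=-\log S$ solves
$$u=\mathcal L\,g(u)+f,\qquad \mathcal L\zeta(t,x)=\int_0^t\sum_yK(x-y)e^{-\mu(y)\tau}\zeta(t-\tau,y)\,d\tau, \tag{1.1}$$
with $f(t,x)=K(x)\int_0^te^{-\mu(0)\tau}d\tau$.

In the *finite-population model*, every site initially carries $n$ susceptibles, and the origin carries $n$ additional infectives. An infective at $y$ recovers at rate $\mu(y)$. Until then it makes contacts at rate $1$. Each contact chooses a site $x$ with probability $K(x-y)$, and then one of the $n$ original individuals at $x$ uniformly. That individual becomes infective if it is still susceptible.

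We attach to each individual an infectious period and a process of contacts, both indexed by its age of infection. The infection time of an individual is then the least total delay of a chain of contacts leading to it from an initial infective.

### 1.3 Propagation and speeds

We ask the two questions of [10] for these models.

**Question 1.** For which parameters does the epidemic propagate?

**Question 2.** At what speed does it travel?

**Definition 1.1.** Let $\mathcal A_n(t)$ be the set of sites that have hosted an infective by time $t$. The *inner* and *outer shapes* are
$$W_n^-=\{\xi:\lim_{t\to\infty}t^{-1}\mathrm{dist}(t\xi,\mathcal A_n(t))=0\},\qquad W_n^+=\{\xi:\liminf_{t\to\infty}t^{-1}\mathrm{dist}(t\xi,\mathcal A_n(t))=0\}.$$
The lower and upper *speeds* in a direction $\xi\neq0$ are $c_n^\pm(\xi)=\sup\{c\ge0:c\xi\in W_n^\pm\}$.

### 1.4 Results of the paper

#### 1.4.1 General hypotheses

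Throughout, $N\ge2$, $|\cdot|$ is the sup norm and $B(y,r)=\{x\in\mathbb Z^N:|x-y|\le r\}$. The kernel $K$ is a symmetric probability supported in $B(0,R)$, positive at the nearest neighbours of $0$, with covariance matrix $\Sigma$. The recovery rate is
$$\mu(x)=1-s+V(x),\qquad s<1.$$
The $V(x)$ are i.i.d., bounded and nonnegative, and $p=\mathbb P(V(0)=0)\in(0,1)$. Probabilities are taken over both the medium and the epidemic, unless stated otherwise.

The operator $\phi\mapsto K*(\phi/\mu)$ of [10] has spectral radius $\lambda_1=1/(1-s)$. So $\lambda_1>1$ means $s>0$.

The linearized equation is $\partial_tI=(s-H)I$, where $H\phi=\phi-K*\phi+V\phi$. Let $h_t(y,z)$ be the kernel of $e^{-tH}$. The following limits exist almost surely and are deterministic (see Section 2):
$$J(\xi)=-\lim_{t\to\infty}\frac1t\log h_t(0,\lfloor t\xi\rfloor),\qquad \beta(\xi)=-\lim_{t\to\infty}\frac1t\log\int_0^\infty h_\tau(0,\lfloor t\xi\rfloor)\,d\tau .$$
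For $s>0$, the set $W_s=\{J\le s\}$ is a compact convex neighbourhood of $0$. We put $c^*(\xi)=\max\{c:c\xi\in W_s\}$.

#### 1.4.2 Results on the integral equation

**Theorem 1.2.**

1. If $s\le0$, then almost surely $\sup_tu(t,x)\to0$ as $|x|\to\infty$.
2. If $s>0$, there is $\eta_1>0$ such that, almost surely, for $0<\eta\le\eta_1$, the set $t^{-1}\{x:u(t,x)\ge\eta\}$ converges to $W_s$ in Hausdorff distance.
3. If $s>0$, then $W_n^+\subset W_s$ almost surely. For every $\varepsilon\in(0,1)$, the probability that $(1-\varepsilon)W_s\subset W_n^-$ tends to $1$ as $n\to\infty$.

#### 1.4.3 Results on finite populations

Let $\Lambda_N$ be the first Dirichlet eigenvalue of $-\Delta$ in the Euclidean ball of unit volume. Define
$$\nu=\log\frac1p,\qquad \chi=\frac{\Lambda_N}2(\det\Sigma)^{1/N},\qquad \delta_n=\chi\left(\frac{\nu}{N\log\log n}\right)^{2/N}.$$
The probability that infinitely many individuals are infected is nondecreasing in $s$. Let $s_c(n)$ be the infimum of the $s$ for which it is positive.

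**Theorem 1.3 (threshold).** As $n\to\infty$, $s_c(n)=(1+o(1))\,\delta_n$.

For large populations, an epidemic with small growth rate $s$ therefore needs a doubly exponential number of individuals per site: $\log\log n\approx\frac\nu N(\chi/s)^{N/2}$.

**Theorem 1.4 (speed).** There are $s_1\in(0,1)$ and a function $\kappa$, with $0\le s_1\kappa\le\beta/2$, such that the following holds for every $\xi\ne0$. For $0<s\le s_1$ we have $c^*(\xi)=s/\beta(\xi)$, and
$$c_n^\pm(\xi)=\frac{\max(s-\delta_n,0)}{\beta(\xi)-\delta_n\kappa(\xi)}+o(\delta_n)$$
in probability as $n\to\infty$, uniformly in $s\in(0,s_1]$.

In particular, for each fixed $s\in(0,s_1]$,
$$c^*(\xi)-c_n^\pm(\xi)\sim\frac{1-c^*(\xi)\kappa(\xi)}{\beta(\xi)}\,\chi\left(\frac{\nu}{N\log\log n}\right)^{2/N},$$
and the constant on the right is positive.

The mechanism is as follows. The deterministic epidemic crosses typical terrain while losing mass exponentially, and regains it on rare large islands where $V=0$. A finite population can only cross a distance of order $\log n$ in this way. The largest island within that distance has volume about $(N/\nu)\log\log n$, and the growth rate there is only $s-\delta_n$. The number $\kappa(\xi)$ can be read as a crossing time per unit length, so that $1-c^*\kappa$ is the fraction of time spent waiting on islands.

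**Remark (earlier work).** Theorem 1.2(2) is the analogue for (1.1) of results on random KPP equations [11, 13, 22]. Theorems 1.3 and 1.4 are, to our knowledge, new. Hopping between favourable patches was studied heuristically in [14].

The linear tools come from the theory of random potentials. Lemma 2.1 is the Lifshitz estimate of [1, 4, 9]. The exponents $J$ and $\beta$ follow [18, 23]. The control of crossing times by lattice animals is an idea of Sznitman [17], and Lemma 2.2 follows [7, 12]. The detours of Lemma 4.2 are in the spirit of [2]. We give proofs adapted to our setting.

**Remark (scope).** We work on the lattice and with the SIR kernel. For $s>s_1$ we prove that the speeds converge, but we do not identify the rate. We do not prove that $W_n^-=W_n^+$ for fixed $n$.

Section 2 treats the linear problem. Section 3 gives upper bounds on the spread. Section 4 gives the matching lower bounds and completes the proofs.

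## 2. The linearized problem

Constants $C,c$ depend on $N$, $K$ and the law of $V$, and on any parameter shown as a subscript.

Let $X$ be the random walk that jumps at rate $1$ with steps of law $K$. Then
$$h_t(y,z)=E_y\big[e^{-\int_0^tV(X)};\,X_t=z\big].$$
We write $h^B_t$ when the walk is killed outside $B$, and $\lambda(B)$ for the lowest eigenvalue of $H$ on functions supported in $B$. Forcing the walk along a shortest nearest-neighbour path gives
$$h_t^B(y,z)\ge e^{-C_At}\qquad\text{if } t\ge1,\ |y-z|\le At, \tag{2.1}$$
for every cube $B$ containing $y$ and $z$.

### 2.1 Small eigenvalues

Let $A\ge1$, let $\psi$ be a tent function on $B(0,A)$ with $\sum\psi^2=1$, and set $\psi_w=\psi(\cdot-w)$. Expanding the quadratic form gives
$$\sum_w\langle\psi_w\phi,H\psi_w\phi\rangle\le\langle\phi,H\phi\rangle+CA^{-2}\|\phi\|^2.$$
Hence, for any nonnegative potential,
$$\lambda(B)\ge\min_{\mathrm{dist}(w,B)\le A}\lambda(B(w,A))-CA^{-2}. \tag{2.2}$$

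Put $v(\delta)=(\chi/\delta)^{N/2}$, so that $\nu v(\delta_n)=N\log\log n$.

**Lemma 2.1.** Let $\varepsilon\in(0,1)$. For all small $\delta$ and every cube $B$,
$$\mathbb P(\lambda(B)\le\delta)\le\#B\,e^{-(1-\varepsilon)\nu v(\delta)},\qquad \mathbb P\big(\lambda(B(0,C\delta^{-1/2}))\le\delta\big)\ge e^{-(1+\varepsilon)\nu v(\delta)}.$$

*Proof.* The Faber–Krahn inequality, after a linear change of variables, reads
$$\tfrac12\int\nabla\Phi\cdot\Sigma\nabla\Phi\ge\chi\,\mathrm{vol}\{\Phi\ne0\}^{-2/N}\int\Phi^2 .$$
Equality holds for the ground state of a suitable ellipsoid. For the second bound, require $V=0$ on such an ellipsoid of volume $(1+\varepsilon/2)v(\delta)$, and use its ground state as a test function.

For the first bound, put $r=\delta^{-1/2}$. By (2.2), up to a factor $\#B\,(2Ar+1)^N$, it suffices to estimate the probability that $\lambda(B(0,Ar))\le(1+CA^{-2})\delta$. Tile $\mathbb Z^N$ by cubes of side $m$. Call a tile *clear* if fewer than $\eta m^N$ of its sites have $V\ge\eta$.

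*Step 1. The clear tiles have large volume.* Let $\phi$ be the normalized ground state in $B(0,Ar)$. On a tile that is not clear, $\sum\phi^2$ is at most $C_{m,\eta}$ times the energy of $\phi$ in that tile. So $\phi^2$ has mass $O(\delta)$ outside the clear tiles.

We claim that, for $A$ large and $\delta$ small, the clear tiles meeting $B(0,Ar)$ have total volume at least $(1-\varepsilon/4)v(\delta)$. Suppose this fails along a sequence $\delta\to0$. The functions $r^{N/2}\phi(\lfloor r\,\cdot\rfloor)$ have uniformly bounded supports, and their difference quotients are bounded in $L^2$. A subsequence therefore converges in $L^2$ to some $\Phi\in H^1$ of norm $1$. Lower semicontinuity and Fatou's lemma give
$$\tfrac12\int\nabla\Phi\cdot\Sigma\nabla\Phi\le1+CA^{-2},\qquad \mathrm{vol}\{\Phi\neq0\}\le(1-\varepsilon/4)\chi^{N/2}.$$
For $A$ large, this contradicts the Faber–Krahn inequality.

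*Step 2. Counting.* For $\eta$ small and any $m$, a tile is clear with probability at most $e^{-(1-\varepsilon/4)\nu m^N}$. There are at most $2^{C(Ar/m)^N}$ choices for the set of clear tiles. For $m$ large, this number is below $e^{\varepsilon\nu v(\delta)/4}$. A union bound concludes. ∎

### 2.2 Lattice animals

An *animal* is a finite subset of $\mathbb Z^N$ that is connected by steps of length at most $R$.

**Lemma 2.2.** Let $(\omega_x)$ be $\{0,1\}$-valued with range of dependence $r\ge1$, and suppose $\mathbb P(\omega_x=1)\le q$, where $0<q\le1$. Let $j\ge\max(1,kq^{1/N})$. With probability at least $1-e^{-j}$, every animal of at most $k$ sites containing a given site satisfies $\sum\omega_x\le Cr^Nj$.

*Proof.* Let $m=\lceil q^{-1/N}\rceil$. Traverse a spanning tree of the animal in at most $2k$ steps. Every $m$ steps, record the tile of side $m$ containing the current site. This places the animal inside one of at most $e^{Cj}$ deterministic sets, each of at most $Cjm^N$ sites.

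Split such a set into $(r+1)^N$ classes of independent variables. Hölder's inequality gives
$$\mathbb E\exp\Big((r+1)^{-N}\sum\omega_x\Big)\le e^{Cqjm^N}\le e^{C'j}.$$
Apply Markov's inequality and a union bound. ∎

A set is *$\eta$-sparse* if every sufficiently large animal containing $0$ has at most a proportion $\eta$ of its sites in that set. By the Borel–Cantelli lemma, $\{\omega=1\}$ is almost surely $Cr^Nq^{1/N}$-sparse.

We need two further quantities. Let $\sigma_k$ be the first time at which $X$ has visited more than $k$ sites, and set
$$Z_y(k)=E_y\,e^{-\int_0^{\sigma_k}V(X)}.$$
It depends only on $V$ in $B(y,Rk)$. Next, for $r\in\{1,2,4,\dots\}$, call $w$ *$r$-slow* if $\lambda(B(w,r^2))\le r^{-1/2}$. Put
$$\Theta_L(w)=1+\sum_{r\le L}r\,\mathbf 1_{\{w\text{ is }r\text{-slow}\}},\qquad\Theta=\Theta_\infty .$$

**Lemma 2.3.**

(a) There is $\gamma_0>0$ such that $\mathbb P(Z_y(k)>e^{-\gamma_0k})\le e^{-\gamma_0k}$.

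(b) For $\gamma>0$, $\int_0^Lh_t(w,w)^\gamma dt\le C_\gamma\Theta_L(w)$.

(c) With probability at least $1-Ce^{-k^c}$, every animal of at most $k$ sites containing a given site satisfies $\sum\Theta^2\le Ck$.

*Proof.* (a) Keep only the first holding time at each of the first $k$ sites visited. This gives $\mathbb EZ_y(k)\le(\mathbb E\frac1{1+V})^k=:e^{-2\gamma_0k}$. Apply Markov's inequality.

(b) Suppose that $w$ is not $r$-slow and $r\le t\le2r$. Distinguishing whether the walk leaves $B(w,r^2)$, we get $h_t(w,w)\le Ce^{-\sqrt r}$. Sum over dyadic intervals.

(c) We have $\Theta^2\le C+C\sum_rr^2\mathbf 1_{\{r\text{-slow}\}}$. By Lemma 2.1, a site is $r$-slow with probability at most $q_r=\min(1,Ce^{-c\sqrt r})$. These events have range of dependence $2r^2$.

For $r\le k^{1/(4N+4)}$, apply Lemma 2.2 with $j=kq_r^{1/N}+\sqrt k$. These scales contribute at most
$$C\sum_r r^{2N+2}\big(kq_r^{1/N}+\sqrt k\big)\le Ck.$$
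With probability at least $1-Ce^{-k^c}$, no site within distance $Rk$ is $r$-slow for any larger $r$. ∎

### 2.3 Green functions inside the spectrum

The spectrum of $H$ starts at $0$, so $H-\theta$ has no positive Green function for $\theta>0$. We obtain one by penalizing the rare islands.

Let $\varepsilon\in(0,1]$. A pair $(U,\theta)$, with $U:\mathbb Z^N\to[0,1]$ and $0\le\theta\le1/2$, is *$\varepsilon$-admissible* if $H+U\ge(1+\varepsilon)\theta$ as quadratic forms. For such a pair, define a measure on trajectories of free duration by
$$\mathbf Q_{y,z}[\Phi]=\int_0^\infty E_y\big[\Phi\,e^{\theta t-\int_0^t(V+U)(X)};\,X_t=z\big]\,dt .$$
Let $\mathcal R$ be the set of sites visited, which is an animal. Integrating over the holding times shows that the total mass is
$$G(y,z)=\sum_{y=x_0,\dots,x_j=z}\ \prod_{i<j}K(x_{i+1}-x_i)\prod_{i\le j}\frac1{1+V(x_i)+U(x_i)-\theta}\ \ge\ e^{-C(1+|y-z|)}. \tag{2.3}$$

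The trajectories stopped at their first visit to $z$ have weight $F(y,z)=G(y,z)/G(z,z)$. Let $\mathcal E\subset\{w\in\mathcal R\}$ be an event determined by the trajectory up to its first visit to $w$. The strong Markov property gives
$$\mathbf Q_{y,z}[\text{time spent at }w;\ \mathcal E]=G(w,w)\,\mathbf Q_{y,z}(\mathcal E). \tag{2.4}$$

**Lemma 2.4.** Let $\gamma=\varepsilon/(4+4\varepsilon)$ and $L=\theta^{-2}\in(0,\infty]$. For every $\varepsilon$-admissible pair and every $k\geq0$,
$$\mathbf Q_{y,z}(\#\mathcal R>k)\le C_\varepsilon\Theta_L(y)\,Z_y(k)^\gamma. \tag{2.5}$$
In particular, $G(w,w)\le C_\varepsilon\Theta_L(w)$.

*Proof.* The quantity $E_y[e^{-\int_0^t(V+U)};X_t=z,\ \#\mathcal R>k]$ is bounded by each of
$$e^{-(1+\varepsilon)\theta t},\qquad h_t(y,y)^{1/2},\qquad Z_y(k).$$
The second bound follows from $h_t(y,z)^2\le h_t(y,y)h_t(z,z)$. Take the geometric mean with weights $1-2\gamma,\gamma,\gamma$, and multiply by $e^{\theta t}$. The result is
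$$e^{-\varepsilon\theta t/2}\,h_t(y,y)^{\gamma/2}\,Z_y(k)^\gamma.$$
Integrate over $t\le L$ using Lemma 2.3(b), and over $t>L$ directly. ∎

Suppose that $U$ is a translation-covariant function of $V$. Then $-\log F(y,z)$ is stationary, subadditive and at most $C|y-z|$. It is bounded below by the integrable variable $-\log(C_\varepsilon\Theta(y))$. Moreover, $c\le G(x,x)\le C_\varepsilon|x|$ for large $|x|$, by Lemma 2.3(c).

The subadditive ergodic theorem therefore gives, almost surely,
$$-\log G(0,x)=\beta[U,\theta](x)+o(|x|).$$
Here $\beta[U,\theta]$ is deterministic, convex and positively homogeneous. By (2.5) and Lemma 2.3(a), it is at least $c_\varepsilon|x|$. We have $\beta=\beta[0,0]$.

For small $\varrho>0$, let $\mathcal X_\varrho$ be the union of those cubes $B(w,1/\varrho)$ whose eigenvalue $\lambda$ is at most $\varrho$. By (2.2),
$$H+\mathbf 1_{\mathcal X_\varrho}\ge\varrho-C\varrho^2. \tag{2.6}$$
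By Lemmas 2.1 and 2.2, $\mathcal X_\varrho$ is almost surely $\eta(\varrho)$-sparse, where
$$\eta(\varrho)=\exp\big(-(1-o(1))\,\nu v(\varrho)/N\big)\le\varrho^4\qquad(\varrho\to0). \tag{2.7}$$
For small $\theta$ the pair $(\mathbf 1_{\mathcal X_{3\theta}},\theta)$ is $1$-admissible. We set $\beta_\theta=\beta[\mathbf 1_{\mathcal X_{3\theta}},\theta]$.

**Proposition 2.5.** We have $|\beta_\theta(\xi)-\beta(\xi)|\le C\theta|\xi|$. There is $\kappa(\xi)\in[0,C|\xi|]$ such that
$$\beta_\theta(\xi)=\beta(\xi)-\theta\kappa(\xi)+o(\theta)\qquad(\theta\to0).$$
Moreover, if $\varrho\le3\theta$ and $(\mathbf 1_{\mathcal X_\varrho},\theta)$ is $\varepsilon$-admissible, then
$$|\beta[\mathbf 1_{\mathcal X_\varrho},\theta](\xi)-\beta_\theta(\xi)|\le C_\varepsilon\theta^2|\xi|.$$

*Proof. Step 1. Occupation times.* Almost surely, the estimates of Lemma 2.3(a) and (c) hold at the origin for all large $k$. Compare (2.5) with the lower bound in (2.3). For large $|x|$, uniformly over $\varepsilon$-admissible pairs, the mean of $\#\mathcal R$ under the probability $\mathbf Q_{0,x}/G(0,x)$ is at most $C_\varepsilon|x|$.

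Let $\mathcal S$ be $\eta$-sparse. By (2.4) and Lemma 2.4, the mean time spent in $\mathcal S$ is at most $C_\varepsilon$ times the mean of $\sum_{\mathcal R\cap\mathcal S}\Theta$. The Cauchy–Schwarz inequality and Lemma 2.3(c) bound it by $C_\varepsilon\sqrt\eta\,|x|$. This includes the case $\mathcal S=\mathbb Z^N$, $\eta=1$.

*Step 2. Perturbation.* The $\varepsilon$-admissible pairs form a convex set. Differentiate $\log G(0,x)$ along segments in this set and apply Step 1. For $|\xi|=1$ we find:

- $\beta[U,\theta](\xi)$ is nonincreasing, concave and $C_\varepsilon$-Lipschitz in $\theta$.
- Changing $U$ on an $\eta$-sparse set changes it by at most $C_\varepsilon\sqrt\eta$.

Together with (2.7), this proves the first and last assertions. It also gives $\beta[\mathbf 1_{\mathcal X_{3\theta}},0]=\beta+O(\theta^2)$.

*Step 3. The limit.* Put $\varphi(\theta)=(\beta(\xi)-\beta_\theta(\xi))/\theta$, so that $-C\theta\le\varphi(\theta)\le C$. For $\theta/2\le\theta'\le\theta$, Step 2 gives
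$$\beta_{\theta'}\ge\beta[\mathbf 1_{\mathcal X_{3\theta}},\theta']-C\theta^2\ge\Big(1-\frac{\theta'}\theta\Big)\beta+\frac{\theta'}\theta\beta_\theta-C'\theta^2 .$$
Thus $\varphi(\theta')\le\varphi(\theta)+C\theta$. By dyadic iteration, this holds for all $\theta'\le\theta$ with a larger constant. Hence $\limsup\varphi\le\liminf\varphi$ as $\theta\to0$, and the limit $\kappa(\xi)$ exists. ∎

We end this section with the standard properties of $J$.

**Lemma 2.6.** The function $J$ is finite and convex, $J(0)=0$, and $J\ge\beta$. Let
$$\mathrm{Err}(t,y,z)=\big|\log h_t(y,z)+tJ((z-y)/t)\big|.$$
For every $A$, we have $\max_{|z|\le At}\mathrm{Err}(t,0,z)=o(t)$ almost surely. Also, the supremum of $\mathrm{Err}$ over $|y|,|z|\le AM$ and $M/A\le t\le AM$ is $o(M)$ in probability.

*Proof.* We have $h_{t+t'}(x,z)\ge h_t(x,y)h_{t'}(y,z)$. The subadditive ergodic theorem gives the limit along rational rays. The limit is convex and locally bounded, so it extends continuously.

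By (2.1), the endpoints can be moved by $O(\eta t)$ at a cost $O(\eta t)$, provided that the time is increased by $\eta t$. Both uniform statements follow by comparison with finitely many rational rays and starting points.

Since $h_t(0,x)\le F(0,x)$ for the pair $(0,0)$, we have $J\ge\beta$. Finally, for each $\delta>0$ some cube has $\lambda\le\delta$. Hence $h_t(0,0)\ge c\,e^{-\delta t}$ with a random $c>0$, and $J(0)=0$. ∎

## 3. Obstructions to propagation

### 3.1 The linear bound

For $s>0$, let $|\cdot|_s$ be the gauge of $W_s$. By convexity, $J(\xi)\le s|\xi|_s$ in $W_s$ and $J(\xi)\ge s|\xi|_s$ outside it.

*Proof of the upper bounds in Theorem 1.2.* Since $S\le1$,
$$u(t,x)\le\int_0^te^{s\tau}\,\big(K*h_\tau(0,\cdot)\big)(x)\,d\tau. \tag{3.1}$$
Given $V$, the probability that $x\ne0$ lies in $\mathcal A_n(t)$ is at most $n$ times the right side.

If $s\le0$, the right side is at most $(K*G(0,\cdot))(x)$ for the pair $(0,0)$. This tends to $0$ as $|x|\to\infty$.

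Let $s>0$ and $t\le|x|_s/(1+\varepsilon)$. For $\tau\le|x|/A$ with $A$ large, a Poisson tail estimate bounds the integrand by $e^{-|x|}$. For the remaining $\tau$, Lemma 2.6 bounds it by $\exp(s\tau-s|x|_s+o(|x|))$. So (3.1) is exponentially small in $|x|$. This gives the outer inclusion in (2). With the Borel–Cantelli lemma, it also gives $W_n^+\subset W_s$. ∎

### 3.2 The effect of a finite population

From now on, $\ell=\log n$. The idea is that a site holds at most $2n$ individuals, however favourable its surroundings are.

**Proposition 3.1.** Let $0<\varepsilon<1/8$ and $\theta=(1-4\varepsilon)\delta_n$. The following holds for large $n$. If $s\le\theta$, the epidemic is almost surely finite. If $s>\theta$, then almost surely
$$W_n^+\subset\{\xi:\ \beta_\theta(\xi)-C_\varepsilon\delta_n^2|\xi|\le s-\theta\}.$$

*Proof.* By monotonicity we may assume $s\ge\theta$. Let $\varrho=(1-\varepsilon)\delta_n$ and $\mathcal X=\mathcal X_\varrho$. By (2.6), the pair $(\mathbf 1_{\mathcal X},\theta)$ is $\varepsilon$-admissible. Since $\nu v(\varrho)/N\ge(1+\varepsilon)\log\ell$, (2.7) shows that $\mathcal X$ is $\ell^{-1-\varepsilon/2}$-sparse. We condition on $V$.

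*Step 1. Broken chains.* Suppose that $x\neq0$ is reached by time $t$. Take a chain of contacts between distinct individuals, of total delay at most $t$, stopped at its first visit to $x$.

Follow this chain. Whenever it arrives at a site of $\mathcal X$, skip at no delay to the last individual of the chain at that same site. We obtain a *broken chain* with sites $0=x_0,\dots,x_j=x$. It has delay at most $t$, and it meets each site of $\mathcal X$ at most once.

Give each contact of delay $\tau$ the weight $e^{-(s-\theta)\tau}$. The expected total weight of the contacts from a given individual at $y$ to a given individual at $z$ is at most
$$\frac{K(z-y)}{n\,(\mu(y)+s-\theta)}=\frac{K(z-y)}{n\,(1+V(y)-\theta)} .$$
The contacts of a broken chain come from distinct individuals, so these expectations multiply.

Summing over the target of each contact cancels the factor $1/n$. Each site of $\mathcal X$ costs a further factor of at most $2n$, for the choice of the departing individual. Replacing $V$ by $V+1$ at that site costs a factor of at most $3$. By (2.3) and Markov's inequality,
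$$\mathbb P(x\in\mathcal A_n(t)\mid V)\le Cn\,e^{(s-\theta)t}\,\mathbf Q_{0,x}\big[(6n)^{\#(\mathcal R\cap\mathcal X)}\big].$$

*Step 2. The extra factor is negligible.* For large $|x|$, sparseness gives
$$(6n)^{\#(\mathcal R\cap\mathcal X)}\le\exp\big(2\ell^{-\varepsilon/2}\,\#\mathcal R\big).$$
For large $n$, the exponential decay in (2.5) dominates this growth. So the trajectories with $\#\mathcal R>C_\varepsilon|x|$ contribute less than the lower bound for $G(0,x)$ in (2.3). The expectation in Step 1 is therefore at most $2G(0,x)\exp(C_\varepsilon\ell^{-\varepsilon/2}|x|)$.

Since $\ell^{-\varepsilon/2}=o(\delta_n^2)$, Proposition 2.5 yields, for large $|x|$ and all $t$,
$$\mathbb P(x\in\mathcal A_n(t)\mid V)\le\exp\big((s-\theta)t-\beta_\theta(x)+C_\varepsilon\delta_n^2|x|\big).$$

If $s=\theta$, this bound is independent of $t$ and summable in $x$, so finitely many sites are reached. If $s>\theta$, choose $t=t_x$ so that the bound equals $e^{-\delta_n^2|x|}$, and apply the Borel–Cantelli lemma. ∎

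## 4. Propagation

### 4.1 Hops and detours

Fix $D,T\ge1$, and let $d=\#B(0,D)$. Define $t(y,z)$ as the least $t\in[1,T]$ such that
$$e^{st}\,h_t^{B(y,D)}(y,z)\ge2d,$$
with $t(y,z)=\infty$ if there is none. A pair with $t(y,z)<\infty$ is a *hop*.

**Lemma 4.1.** Suppose that $D+T=o(\log n)$. For large $n$, the ordered pairs of sites can be declared *closed* with probability $n^{-1/10}$ and *open* otherwise, independently of each other and of $V$, so that the following holds. If $0=y_0,\dots,y_j$ is a sequence of open hops, then
$$y_j\in\mathcal A_n\Big(\sum_it(y_i,y_{i+1})\Big).$$

*Proof.* We condition on $V$ and reveal the contacts gradually. Let $b=\lceil n^{1/4}\rceil$.

A *supply* at $y$ with label $t$ is a set of $db$ individuals at $y$ with the following properties. Each is the end of a revealed chain of some delay $t'\le t$. Each is still infectious at age $t-t'$, and its history after that age is unrevealed. By lack of memory, these individuals behave like fresh infectives. The origin has a supply with label $0$.

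Process the sites in increasing order of their smallest label, each site once. When $y$ is processed, use $b$ individuals of its supply for each hop $(y,z)$ with $z\neq y$. Follow their progeny for a time $t(y,z)$, ignoring contacts outside $B(y,D)$.

Stop this attempt if it reaches $n^{2/5}$ contacts, or if a contact hits an individual already used. The attempt *succeeds* if it is not stopped and leaves at least $db$ infectives at $z$. These then form a supply at $z$, whose label is that of $y$ plus $t(y,z)$.

Each site is involved in at most $d^2=n^{o(1)}$ attempts. Hence, given the past, the probability of hitting a used individual is at most $d^2n^{4/5-1}$.

Until it is stopped, the attempt is a branching process dominated by $b$ independent Yule processes of rate $1$. Its expected number of contacts is at most $be^T=n^{1/4+o(1)}$. Its final population at $z$ has mean at least $2db$ and variance at most $2be^{2T}$. By the inequalities of Markov and Chebyshev, the attempt fails with conditional probability less than $n^{-1/10}$.

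With extra randomization, we declare the pair open with conditional probability exactly $1-n^{-1/10}$, and only if the attempt succeeds. Pairs that are never attempted receive independent marks. The marks then have the stated law.

Each site has finitely many hops, all of duration at least $1$. So the procedure is Dijkstra's algorithm, and the label of $y_j$ is at most $\sum_it(y_i,y_{i+1})$. Labels bound the true infection times from above. ∎

Now tile $\mathbb Z^N$ by cubes of side $M$. Suppose that each cube is *good* or *bad*, in a stationary way, with range of dependence at most $C_0$ cubes. Suppose also that a cube is bad with probability at most $q>0$. A *route* to $x$ is a sequence $0=y_0,\dots,y_j=x$ with $|y_{i+1}-y_i|\le M$ and $j\le C_0|x|/M$.

**Lemma 4.2.** For $q$ small in terms of $C_0$, there is an event, whose probability tends to $1$ as $q\to0$, on which the following holds for large $|x|$. Every route to $x$ can be replaced by a sequence of sites in good cubes that goes from $0$ to within $o(|x|)$ of $x$. This sequence consists of distinct steps of the route and at most $C_{C_0}\,q^{1/N}|x|/M$ extra steps, each of length at most $2M$.

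*Proof.* Two cubes are adjacent if they touch, even at a corner. Clusters of bad cubes have exponential tails, by the Peierls argument. With probability tending to $1$, the cube of the origin is good and lies in the unbounded component of the complement of every bad cluster. We work on this event.

Let $k$ be the total size of the bad clusters met by the route. Together with the cubes of the route, they form an animal of cubes. Lemma 2.2 gives $k\le Cq^{1/N}(C_0|x|/M+1+k)$ for large $|x|$. Hence $k\le C'q^{1/N}|x|/M$.

The *outer boundary* of a finite cluster is the set of cubes adjacent to it that lie in the unbounded component of its complement. It consists of good cubes, and it is connected [20].

Follow the route until it first meets a bad cluster. If $x$ lies in the unbounded component of the complement of that cluster, travel along the outer boundary, rejoin the route after its last visit to the cluster, and continue. Otherwise stop. In that case we are within $O(M\log|x|)$ of $x$, by the exponential tails and the Borel–Cantelli lemma. The detours use at most $Ck$ steps in total. ∎

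### 4.2 End of the proof of Theorem 1.2

Fix $s>0$ and $\varepsilon\in(0,1)$. In this subsection, constants may depend on $s$.

*Step 1. Good cubes.* Choose $T=CM$ so that $|z|_s+M\le T$ for $|z|\le2M$. Choose $D=C'M$ so that the walk leaves $B(y,D)$ before time $T$ with probability at most $e^{-T}$. Call a cube good if
$$t(y,z)\le|z-y|_s+\varepsilon M\qquad\text{for all } y \text{ in the cube and all } z\in B(y,2M).$$
In the finite-population model, require also that these pairs be open.

For $t=|z-y|_s+\varepsilon M$, we have $st-tJ((z-y)/t)\ge s\varepsilon M$. By Lemma 2.6, the probability $q$ of a bad cube is as small as we wish, once $M$ and then $n$ are large.

Apply Lemma 4.2 to a straight route with steps of length about $M$. We get a sequence of hops from $0$ to within $o(|x|)$ of $x$, of total duration at most
$$|x|_s+C|x|\,(\varepsilon+M^{-1}+q^{1/N}).$$
With Lemma 4.1, this proves (3).

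*Step 2. Hops for the integral equation.* The function $\zeta=g(u)$ is nondecreasing in time, and $\zeta\ge g(\mathcal L\zeta)$ by (1.1).

The number $\mathcal L^k\mathbf 1_{\{y\}}(t,z)$ is the mean number of births at $z$ by time $t$, in generation $k$, for the branching process started from one individual at $y$. It is at most $t^k/k!$, and its sum over $k$ is at least $e^{st}h_t(y,z)$.

Let $(y,z)$ be a hop. Since $d\ge M^2$ and $T=CM$, for large $M$ there is $k\le9T$ with $\mathcal L^k\mathbf 1_{\{y\}}(t(y,z),z)\ge2$. Iterate $\zeta\ge g(\mathcal L\zeta)$ this number of times and use $g(z)\ge z(1-z)$. We find $\eta_M>0$ such that, for $0<\eta\le\eta_M$,
$$\zeta(t_0,y)\ge\eta\quad\Longrightarrow\quad\zeta(t_0+t(y,z),z)\ge\tfrac32\eta. \tag{4.1}$$

*Step 3. Conclusion.* By ergodicity, some translate of the event of Lemma 4.2 occurs almost surely. Moreover $\zeta(1,\cdot)>0$ everywhere. So Steps 1 and 2 carry a fixed positive level of $\zeta$ to within $o(|x|)$ of $x$, in the time found in Step 1.

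This level may depend on $M$. To remove the dependence, fix one scale $M_1$ at which good cubes have positive probability, and put $\eta_1=\eta_{M_1}$. Every $x$ lies within $o(|x|)$ of a site $y$ for which $(y,y)$ is a hop at scale $M_1$.

A nearest-neighbour move takes unit time and loses at most a constant factor in $\zeta$. We thus reach $y$ in an extra time $o(|x|)$, with $\zeta\ge e^{-o(|x|)}$. Then $o(|x|)$ applications of (4.1) raise $\zeta$ to $\eta_1$. Since $u\ge\zeta$ and $\varepsilon$ is arbitrary, (2) follows. ∎

### 4.3 Propagation near the threshold

**Proposition 4.3.** There is $s_1>0$ with the following property. Let $0<\varepsilon<1/8$ and $\delta=(1+\varepsilon)\delta_n$. With probability tending to $1$, uniformly in $s\in[\delta+\varepsilon\delta_n,s_1]$, the epidemic is infinite and
$$W_n^-\supset\{\xi:\ \beta_\delta(\xi)+\delta_n^2|\xi|\le s-\delta\}.$$

*Proof.* We use $G$, $F$ and $\mathbf Q$ for the $1$-admissible pair $(\mathbf 1_{\mathcal X_{3\delta}},\delta)$. In particular, the constants from Section 2.3 do not depend on $\varepsilon$. The spectral bound gives $G\le1/\delta$, so
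$$a(y,z):=-\log(\delta G(y,z))\ge0 .$$
Set
$$m=\ell^{1-\varepsilon/3},\qquad M=\lceil\ell^{1-\varepsilon/6}\rceil,\qquad k_0=\lfloor M/2R\rfloor,\qquad k_1=C_1M,\qquad D=Rk_1,\qquad T=M/\delta_n^2,$$
where $C_1$ is a large integer. Then $D+T=o(\log n)$.

*Step 1. Good cubes.* Call a cube of side $M$ good if each of its sites $y$ satisfies the following four conditions.

- (i) $\lambda(B(y,m))\le\delta$.
- (ii) $Z_y(k)\le e^{-\gamma_0k}$ for $k=k_0$ and $k=k_1$.
- (iii) Every animal of at most $k_1$ sites containing $y$ satisfies $\sum\Theta_{\delta^{-2}}\le Ck_1$.
- (iv) The pairs $(y,z)$ with $|z-y|\le2M$ are open.

These conditions have a range of dependence of boundedly many cubes.

By Lemma 2.1, a cube of radius $C\delta^{-1/2}$ has $\lambda\le\delta$ with probability at least $\ell^{-N(1-\varepsilon/2)}$. The cube $B(y,m)$ contains at least $c\,m^N\delta^{N/2}$ disjoint such cubes. So (i) fails with probability at most $\exp(-c\,\ell^{N\varepsilon/6}\delta^{N/2})$. Using Lemma 2.3 for (ii) and (iii), we may take $q=\ell^{-N}$ for large $n$.

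*Step 2. Duration of a hop.* Let $y$ lie in a good cube, let $|z-y|\le2M$, and write $B=B(y,D)$.

By (i) and a trace bound, for each $t\ge0$ some $w\in B(y,m)$ satisfies $h_t^B(w,w)\ge e^{-\delta t}/\#B(y,m)$. Travelling to $w$ and back by (2.1), we obtain
$$h^B_t(y,y)\ge e^{-\delta t-Cm}\qquad(t\ge0). \tag{4.2}$$

If $C_1$ is large, (2.3), (2.5), (ii) and (iii) show that the trajectories with $\#\mathcal R\le k_1$ carry at least half of $G(y,z)$. These trajectories stay in $B$.

Apply (2.4) to the event that $w$ is among the first $k_1$ sites visited, and sum over $w$. By Lemma 2.4 and (iii),
$$\mathbf Q_{y,z}[\text{duration};\ \#\mathcal R\le k_1]\le Ck_1\,G(y,z).$$
Hence a quarter of $G(y,z)$ is carried by trajectories that stay in $B$ and last at most $C_2M$. There is therefore some $t_1\le C_2M$ with
$$e^{\delta t_1}h^B_{t_1}(y,z)\ge\frac{G(y,z)}{4C_2M}.$$
Combining this with (4.2), we get for all $t\ge t_1$
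$$e^{st}h_t^B(y,z)\ge\exp\big((s-\delta)t-a(y,z)-Cm\big).$$
We have $a(y,z)\le CM$, $\log d=o(m)$ and $s-\delta\ge\varepsilon\delta_n$. So for large $n$ the pair $(y,z)$ is a hop, and
$$t(y,z)\le\max\Big(C_2M,\ \frac{a(y,z)+Cm}{s-\delta}\Big)\le\frac{CM}{s-\delta}. \tag{4.3}$$

If $|z-y|\ge M/2$, every trajectory visits more than $k_0$ sites. Then (2.5), (ii) and (iii) give $a(y,z)\ge c_1M$. Choose $s_1\le c_1/C_2$. For such pairs, (4.3) becomes
$$t(y,z)\le\frac{a(y,z)+Cm}{s-\delta}. \tag{4.4}$$

*Step 3. A nearly optimal route.* Almost surely, for large $|x|$, the trajectories with $\#\mathcal R\le C|x|$ carry half of $G(0,x)$.

Given such a trajectory, go from $x$ to the site from which $x$ was first entered, and repeat until $0$ is reached. Reversing the order gives a self-avoiding path from $0$ to $x$. It has at most $C|x|$ steps, and first-visit times increase along it.

Set $y_0=0$. Let $y_{i+1}$ be the first later site on this path at distance at least $M/2$ from $y_i$, or $x$ if there is none. This is a route, with $j\le C_0|x|/M$ steps.

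By the strong Markov property, the trajectories that produce a given route have weight at most
$$G(x,x)\prod_iF(y_i,y_{i+1})\le\delta^{-1}(C/\delta)^j\,e^{-\sum_ia(y_i,y_{i+1})}.$$
There are at most $\exp(C|x|M^{-1}\log M)$ routes, and $1/\delta\le M$. So one of them satisfies
$$\sum_ia(y_i,y_{i+1})\le\beta_\delta(x)+C|x|\frac{\log M}M+o(|x|).$$

*Step 4. Conclusion.* Apply Lemma 4.2 to this route. Use (4.3) for the extra steps and for the last step of the route. Use (4.4) for the remaining steps, recalling that $a\ge0$.

By Lemma 4.1, the epidemic comes within $o(|x|)$ of $x$ by time
$$\frac{\beta_\delta(x)+C|x|\,(m/M+1/\ell)+o(|x|)}{s-\delta}.$$
Since $m/M+1/\ell=o(\delta_n^2)$, the proposition follows. ∎

### 4.4 Proofs of Theorems 1.3 and 1.4

For large $n$, Propositions 3.1 and 4.3 give
$$(1-4\varepsilon)\delta_n\le s_c(n)\le(1+2\varepsilon)\delta_n.$$
Since $\varepsilon$ is arbitrary, Theorem 1.3 follows.

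For Theorem 1.4, decrease $s_1$ so that $s_1\kappa\le\beta/2$, and fix $\xi$ with $|\xi|=1$. By Proposition 2.5, both $\beta_{(1-4\varepsilon)\delta_n}(\xi)$ and $\beta_{(1+\varepsilon)\delta_n}(\xi)$ equal
$$\beta(\xi)-\delta_n\kappa(\xi)+O(\varepsilon\delta_n)+o(\delta_n).$$
The two propositions then show that, with probability tending to $1$ uniformly in $s\in(0,s_1]$,
$$\left|c_n^\pm(\xi)-\frac{\max(s-\delta_n,0)}{\beta(\xi)-\delta_n\kappa(\xi)}\right|\le C\varepsilon\delta_n .$$
For $s<(1+2\varepsilon)\delta_n$, the lower bound used here is simply $c_n^-\ge0$. As $\varepsilon$ is arbitrary, this is the stated expansion.

Finally, $J\ge\beta$ gives $c^*\le s/\beta$. Theorem 1.2(3) gives $c^*\ge c_n^+$, and $c_n^+\to s/\beta$ in probability. Hence $c^*=s/\beta$. ∎
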